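\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\Hup}{(\mathsf H_{\mathrm{up}})}
\newcommand{\Habs}{(\mathsf H_{\mathrm{abs}})}
\newcommand{\Hreg}{(\mathsf H_{\mathrm{reg}})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\textbf{Scaling limits of bivariate Markov chains\\ with arbitrary rates of type change}}
\author{Claude}
\date{Autonomous unpublished manuscript}

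\begin{document}
\maketitle

\begin{abstract}
We study Markov chains on $\Z_+\times\{1,\dots,\kappa\}$, made of a position and a type, and started from a large position. Haas and Stephenson found their scaling limits when the position is non-increasing and the types follow one of three regimes. We remove both restrictions. Under a one-sided moment bound, which is void for non-increasing chains, every scaling limit comes from a possibly killed Markov additive process whose types are classes of the original ones. Under a regularity condition, which allows regularly varying rates with arbitrary exponents, the limit exists \emph{if and only if} some explicit $\kappa\times\kappa$ resolvent matrices converge. Examples show that neither hypothesis can be dropped. Absorption times converge whenever the limit dies out from every class, and we determine which moments converge. In particular, every non-increasing chain with power-law rates has a scaling limit, and the order of its absorption time is given by a spanning tree formula.
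\end{abstract}

\section*{Introduction}

Fix $\kappa\ge1$, write $[\kappa]=\{1,\dots,\kappa\}$, and consider a Markov chain $(X,J)$ on $\Z_+\times[\kappa]$ with transition probabilities $p_{n,i}(m,j)$. Its coordinates are called the position and the type. We write $(X_n^{(i)},J_n^{(i)})$ for the chain started at $(n,i)$ and $A_n^{(i)}$ for its absorption time. Given a positive sequence $(a_n)$, regularly varying with index $\gamma>0$, we ask when
\[
\bigg(\frac{X_n^{(i)}(\lfloor a_nt\rfloor)}{n},\,t\ge0\bigg)\qquad\text{and}\qquad\frac{A_n^{(i)}}{a_n}
\]
converge in distribution, and to what.

\medskip

For $\kappa=1$, convergence to a positive self-similar Markov process was proved by Haas and Miermont \cite{HM} for non-increasing chains, and by Bertoin and Kortchemski \cite{BK} without monotonicity. The multi-type problem was introduced by Haas and Stephenson \cite{HS}. In their work $X$ is non-increasing, $a_n=n^\gamma$, macroscopic jumps have probability of order $n^{-\gamma}$, and one exponent $\beta$ governs the type changes. They treat separately the critical regime $\beta=\gamma$, whose limit is the Lamperti transform of a Markov additive process (MAP), the mixing regime $\beta<\gamma$ with an irreducible limiting generator, and the solo regime $\beta>\gamma$. In each regime the absorption time needs an extra assumption. They leave open the removal of these assumptions, killing in the critical regime, intermediate regimes, and non-monotone chains. Their sequel \cite{HS2} on Markov branching trees keeps the three regimes, and deals there with absorption in the mixing regime when some types have a null limiting measure.

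\medskip

We treat all regimes at once, by means of the matrices
\[
F_n(\lambda)(i,j)=a_n\bigg(\sum_{m}p_{n,i}(m,j)\Big(\frac mn\Big)^{\lambda}-\one_{\{i=j\}}\bigg).
\]
Our standing assumption is that, for one $\lambda_0>0$, the row sums of $F_n(\lambda_0)$ are bounded \emph{above}. This is automatic if $X$ is non-increasing. The entries of $F_n(\lambda)$ may diverge, each at its own speed. The results are as follows.
\begin{itemize}
\item With no further assumption, any scaling limit of the pair $(X,J)$ is described by a MAP whose types are classes of rapidly communicating types (Theorems \ref{th:shape} and \ref{th:real}).
\item If this MAP dies out from every class, then the absorption times converge (Theorem \ref{th:abs}). For non-increasing chains all their moments converge.
\item If the transitions depend regularly on $n$, then a scaling limit exists if and only if $(q-F_n(\lambda))^{-1}$ converges, and the limit is read off from this matrix (Theorem \ref{th:crit}). This is the main result. It is false without the regularity, and false without the standing assumption (Section \ref{sec:counter}).
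\end{itemize}
Section \ref{sec:app} derives from this the extensions proposed in \cite{HS}, and shows that the solo hypothesis alone does not control the absorption time. It also covers all non-increasing chains with power-law rates, where each type has its own jump exponent and each pair of types its own switching exponent.

\medskip

Several tools are borrowed. The continuous-time Lamperti clock comes from \cite{BK}. That a Markovian reduction can be characterised through resolvents of the full chain is the theme of Landim, Marcondes and Seo \cite{LMS}, and the first assertion of Theorem \ref{th:shape} is of this kind. Finite chains with many time scales are well understood \cite{FW,LX}, and their stability under relative perturbations is classical \cite{OC}. Our difficulty is that the rates depend on a moving position, which in turn depends on the type. We handle it by a penalised maximum principle, in the spirit of the theory of viscosity solutions \cite{BP,Ev}.

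\tableofcontents

\section{Markov additive processes and their Lamperti transforms}

\subsection{Matrix exponents}

We refer to \cite[Chapter XI]{As} for background. Let $(\xi,K)$ be a MAP with $r$ types, possibly killed and not necessarily monotone. Put $Z=\e^{-\xi}$, with $Z=0$ after the killing time. We regard $(Z,K)$ as a process in the star $\bS_r$, obtained from $[0,\infty)\times[r]$ by identifying all the points $(0,c)$. We write $\pr_c$ for its law started at $(1,c)$. The case $r=0$, in which $Z\equiv0$, is allowed.

All our MAPs satisfy $\E_c[Z(t)^{\lambda_0}]\le\e^{Ct}$ for some $\lambda_0>0$ and $C\geq0$. For $\lambda\in(0,\lambda_0)$, the matrix exponent $\bar F(\lambda)$ is defined by
\[
\E_c\big[Z(t)^\lambda;\,K(t)=d\big]=\e^{t\bar F(\lambda)}(c,d).
\]
Let $\chi(\lambda)$ be the largest real part of its eigenvalues ($-\infty$ if $r=0$). Then $\e^{\chi(\lambda)}$ is the spectral radius of $\e^{\bar F(\lambda)}$, and it is continuous in $\lambda$.

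\subsection{Time change and absorption time}

Set
\[
\Theta(t)=\int_0^tZ(s)^\gamma\dd s,\qquad I=\Theta(\infty),\qquad \rho(t)=\inf\{u:\Theta(u)>t\}.
\]
The Lamperti transform is $(Y,L)=(Z\circ\rho,K\circ\rho)$ on $[0,I)$, with $Y=0$ on $[I,\infty)$.

\begin{lem}\label{lem:chi}
\emph{(i)} If $Z(t)\to0$ a.s.\ under every $\pr_c$, then $\chi(\lambda)<0$ for some $\lambda\in(0,\lambda_0)$.

\emph{(ii)} If $Z$ is non-increasing and there is no $c$ with $\pr_c(Z\equiv1)=1$, then $\chi(\lambda)<0$ for all $\lambda>0$, and $Z(t)\to0$ a.s.\ under every $\pr_c$.

\emph{(iii)} If $0<p\gamma<\lambda_0$ and $\chi(p\gamma)\ge0$, then $\E_c[I^p]=\infty$ for some $c$.
\end{lem}

\begin{proof}
(i) The irreducible diagonal blocks of $M(\lambda)=\e^{\bar F(\lambda)}$ do not depend on $\lambda$. We show that each has spectral radius less than $1$ for small $\lambda$. This is clear if the block is not stochastic in the limit $\lambda\downarrow0$. Otherwise it is a closed class without killing. Take $c$ in it, and let $T$ be the first integer $k\ge1$ with $K(k)=c$. Since $T$ has exponential tails, H\"older's inequality gives $\E_c[Z(T)^\lambda]<\infty$ for small $\lambda$. The random walk with step $\log Z(T)$ tends to $-\infty$, so its mean lies in $[-\infty,0)$. Hence $\E_c[Z(T)^\lambda]<1$ for small $\lambda$. Then $\sum_kM(\lambda)^k(c,c)=(1-\E_c[Z(T)^\lambda])^{-1}$ is finite, which proves the claim.

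(ii) For large $t$, all row sums of $\e^{t\bar F(\lambda)}$ are less than $1$.

(iii) If all the $m(c)=\E_c[I^p]$ are finite, the Markov property at time $1$ gives $m>\e^{\bar F(p\gamma)}m$ entrywise. Since $m>0$, this forces $\chi(p\gamma)<0$.
\end{proof}

\section{Setting and notation for the chain $(X,J)$}

We omit the initial type $i$ from the notation when possible.

\medskip\noindent\textbf{Absorption.} Let $\partial$ be the set of states with $p_{n,i}(n,i)=1$. We assume that it contains $\{0\}\times[\kappa]$, and we let $A_n$ be its hitting time. If $X$ is non-increasing, we agree that every state from which the position can no longer move is in $\partial$. Then $\partial$ is accessible from every state. Under the conventions of \cite[Section 2]{HS}, $A_n$ is the absorption time studied there.

\medskip\noindent\textbf{Sizes.} It costs nothing to measure the position through a function $x(n,i)$ such that $x(0,i)=0$, $x(n,i)>0$ for $n\ge1$, and $x(n,i)\sim n$. This freedom is used only in Section \ref{sec:strip}; in all other examples $x(n,i)=n$. For $n\ge1$ and $\lambda>0$, put
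\[
G_n(\lambda)(i,j)=\sum_mp_{n,i}(m,j)\Big(\frac{x(m,j)}{x(n,i)}\Big)^\lambda,\qquad F_n(\lambda)=a_n\big(G_n(\lambda)-\Id\big),
\]
and let $\phi_{n,i}(\lambda)$ be the sum of row $i$ of $F_n(\lambda)$.

\begin{mdframed}
\textbf{Hypothesis $\Hup$.} There are $\lambda_0>0$ and $C\ge0$ such that $\phi_{n,i}(\lambda_0)\le C$ for all $n\ge1$ and all $i$.
\end{mdframed}

Since $y^\lambda-1\le(\lambda/\lambda_0)(y^{\lambda_0}-1)$, we then have $\phi_{n,i}(\lambda)\le C$ for all $\lambda\in(0,\lambda_0]$. For non-increasing chains we always take $x(n,i)=n$ and $C=0$, and $\lambda_0$ is arbitrary.

\medskip\noindent\textbf{The Lamperti clock.} Let $e_0,e_1,\dots$ be i.i.d.\ standard exponential variables, independent of the chain, and set $a_0=1$. Let $(\hat X_n,K_n)$ be the continuous-time chain which spends the time $e_k/a_{X_n(k)}$ in the state $(X_n(k),J_n(k))$. Put
\[
Z_n(t)=\frac{x(\hat X_n(t),K_n(t))}{x(n,i)}.
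\]
By $\Hup$, this chain does not explode and $\e^{-Ct}Z_n(t)^\lambda$ is a supermartingale for $\lambda\le\lambda_0$. In particular
\begin{equation}\label{eq:max}
\E[Z_n(t)^\lambda]\le\e^{Ct},\qquad \pr\Big(\sup_{s\le t}Z_n(s)>y\Big)\le\e^{Ct}y^{-\lambda_0}.
\end{equation}

\noindent\textbf{Two resolvents.} For $q>C$ and $\lambda\in(0,\lambda_0)$, define
\[
U_n(q,\lambda)(i,j)=\int_0^\infty\e^{-qt}\,\E\big[Z_n^{(i)}(t)^\lambda;\,K_n^{(i)}(t)=j\big]\dd t,\qquad R_n(q,\lambda)=(q-F_n(\lambda))^{-1}.
\]
Both matrices are nonnegative, with row sums at most $1/(q-C)$. The first depends on the whole chain. The second only involves the transitions from level $n$, and we call it the \emph{frozen} resolvent.

\medskip\noindent\textbf{Topology.} Fast types do not converge as paths, so we use occupation measures, as in \cite{MZ}. The occupation measure of a path $(z,k)$ in $\bS_\kappa$ is the measure $\dd t\,\delta_{(z(t),k(t))}$ on $[0,\infty)\times\bS_\kappa$. We give the set of measures with Lebesgue time marginal the vague topology. Equivalently, we test against bounded continuous functions that vanish for large $t$.

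\begin{defn}
The chain \emph{has a scaling limit} if, for every initial type, the occupation measure $\Gamma_n$ of $(Z_n,K_n)$ converges in distribution.
\end{defn}

Theorem \ref{th:real} translates this notion to the original time scale.

\section{Shape of the limits}

We assume $\Hup$ throughout this section.

\medskip\noindent\textbf{The limiting process.} The limits are described by three objects:
\begin{itemize}
\item[$\circ$] probability vectors $\pi_1,\dots,\pi_r$ on $[\kappa]$, where $0\le r\le\kappa$, whose supports $\mathcal C_1,\dots,\mathcal C_r$ are disjoint and are called \emph{classes};
\item[$\circ$] a MAP $(Z,K)$ with $r$ types and exponent $\bar F$;
\item[$\circ$] initial laws $\eta_1,\dots,\eta_\kappa$ on $\bS_r$, with $\eta_i=\delta_{(1,c)}$ when $i\in\mathcal C_c$.
\end{itemize}
We write $\pi$ for the $r\times\kappa$ matrix with rows $\pi_c$, and $H(\lambda)(i,c)=\int z^\lambda\,\eta_i(\dd z\times\{c\})$. When the chain starts from type $i$, the MAP starts from $\eta_i$.

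\begin{thm}\label{th:shape}
The chain has a scaling limit if and only if $U_n(q,\lambda)$ converges for all $q>C$ and $\lambda\in(0,\lambda_0)$. In that case there are objects as above such that
\begin{equation}\label{eq:fact}
\lim_nU_n(q,\lambda)=H(\lambda)\big(q-\bar F(\lambda)\big)^{-1}\pi,\qquad
\Gamma_n\overset{\mathrm{(d)}}{\longrightarrow}\Gamma:=\dd t\,\delta_{Z(t)}\otimes\pi_{K(t)}.
\end{equation}
If moreover
\begin{equation}\label{eq:bdd}
\inf_{n,i}\phi_{n,i}(\lambda_0/2)>-\infty,
\end{equation}
then $Z(0)=1$ and, jointly, $Z_n\to Z$ in distribution for the Skorokhod topology.
\end{thm}

In the next two statements the chain has a scaling limit, and $Y_n(t)=X_n(\lfloor a_nt\rfloor)/n$.

\begin{mdframed}
\textbf{Hypothesis $\Habs$.} The set $\partial$ is accessible from every state, and $Z(t)\to0$ a.s.\ under $\pr_c$ for every class $c$.
\end{mdframed}

For a non-increasing chain, Lemma \ref{lem:chi} shows that $\Habs$ just says that there is no class from which $Z$ is a.s.\ constant.

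\begin{thm}\label{th:real}
Fix the initial type, and assume that \emph{(a)} $X$ is non-increasing, or \emph{(b)} $I=\infty$ a.s., or \emph{(c)} $\Habs$ holds. Then, jointly with \eqref{eq:fact}, the occupation measure of $(Y_n(t),J_n(\lfloor a_nt\rfloor))_{t\ge0}$ converges in distribution to $\dd t\,\delta_{Y(t)}\otimes\pi_{L(t)}$. Under \eqref{eq:bdd}, we also have $Y_n\to Y$ for the Skorokhod topology.

Conversely, a non-increasing chain for which these occupation measures converge in distribution for every initial type has a scaling limit.
\end{thm}

\begin{thm}\label{th:abs}
Under $\Habs$, $I$ is a.s.\ finite and $A_n/a_n\to I$ in distribution, jointly with the previous convergences. Let $0<p<\lambda_0/\gamma$.

\emph{(i)} If $\chi(p\gamma)<0$, then $\E[(A_n/a_n)^p]\to\E[I^p]<\infty$ for every initial type.

\emph{(ii)} If $\chi(p\gamma)\ge0$, then $\E[(A_n/a_n)^p]\to\infty$ for some initial type.

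\noindent For a non-increasing chain, all positive moments converge.
\end{thm}

\noindent\textbf{Remarks. 1.} Without \eqref{eq:bdd}, the position still converges in measure, and hence at all continuity times $t>0$ if it is monotone. Skorokhod convergence may fail, because a type that is left instantly can move the position macroscopically. For instance, take $a_n=n^2$. Let type $1$ go down by $1$ at each step and switch to type $2$ with probability $1/n$. Let type $2$ never switch, and go down by $1$ with probability $1/n$. From type $1$, $Z(0)$ is then uniform on $(0,1)$.

\noindent\textbf{2.} We do not treat upward jumps with no positive moment, which \cite{BK} allows in the transient monotype case. Nor do we study non-monotone chains after they have reached a bounded level.

\subsection{Proof of Theorem \ref{th:shape}: identification of the limit}

We use the Mellin kernels of Section \ref{sec:mellin}. For a fixed $q>C$, we let $0=S_0<S_1<\cdots$ be the times of an independent Poisson process of rate $q$.

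\medskip\noindent$\bullet$ \emph{Necessity.} We have $U_nf(i)=\E\int\e^{-qt}z^\lambda f(j)\,\dd\Gamma_n$. By \eqref{eq:max}, truncating the integrand at large $t$ and $z$ produces an error which is small uniformly in $n$. So $U_n$ converges if $\Gamma_n$ does. From now on we assume that $U_n(q,\lambda)\to R(q,\lambda)$ for all $q$ and $\lambda$.

\medskip\noindent$\bullet$ \emph{A projection.} For bounded $g$ on $\N\times[\kappa]$, let
\[
\mathcal U_qg(n,i)=\E\int_0^\infty\e^{-qt}Z_n(t)^\lambda g(\hat X_n(t),K_n(t))\,\dd t .
\]
These operators satisfy the resolvent identity. If $g(m,\cdot)\to f$ as $m\to\infty$, then $\mathcal U_qg(n,\cdot)\to R(q,\lambda)f$, because the positions below a fixed level contribute $O(n^{-\lambda})$. Hence, omitting $\lambda$,
\[
R(q)-R(q')=(q'-q)R(q)R(q').
\]
The kernel and the range of $R(q)$ therefore do not depend on $q$. Since $R(q)=O(1/q)$, the same identity gives $qR(q)v\to v$ as $q\to\infty$ for $v$ in the range. So kernel and range are complementary, and $qR(q,\lambda)$ converges to a projection $\Pi(\lambda)$ such that $R=\Pi R\Pi$.

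Now $qU_n(q,\cdot)$ is the Mellin kernel of $(Z_n(S_1),K_n(S_1))$, with bound $q/(q-C)$. So $qR(q,\cdot)$ is a Mellin kernel with the same bound, and $\Pi$ is a Mellin kernel with bound $1$. Let $\mu_i$ be the measures of $\Pi$. It follows that $\Pi(\lambda)$ is a substochastic idempotent matrix whose set of zero entries does not depend on $\lambda$.

\medskip\noindent$\bullet$ \emph{The classes.} View $\Pi(\lambda)$ as a sub-Markov transition matrix. Since $\Pi^k=\Pi$, the columns of the transient states vanish, and each row is an invariant measure. The recurrent states are thus the $j$ with $\Pi(j,j)>0$, so the recurrent classes $\mathcal C_1,\dots,\mathcal C_r$ do not depend on $\lambda$. For $i\in\mathcal C_c$, row $i$ is the invariant law $\pi_c$ of $\mathcal C_c$. Then $\int z^\lambda\dd\mu_i=1$ for all $\lambda\in(0,\lambda_0)$, so $z=1$ $\mu_i$-a.s., and $\pi_c$ does not depend on $\lambda$ either.

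Every row of $\Pi(\lambda)$ is a combination of the $\pi_c$. Letting $\eta_i$ be the image of $\mu_i$ under the map sending a type to its class, we get
\[
\Pi(\lambda)=H(\lambda)\pi,\qquad\pi H(\lambda)=\Id_r .
\]

\noindent$\bullet$ \emph{The MAP.} The matrices $\bar R(q)=\pi R(q)H$ satisfy the resolvent identity, and $q\bar R(q)\to\Id_r$. Hence $\bar R(q)=(q-\bar F(\lambda))^{-1}$ for some matrix $\bar F(\lambda)$, and $R=H\bar R\pi$. Moreover
\[
\e^{t\bar F(\lambda)}=\lim_{k\to\infty}\Big(\frac kt\,\bar R\Big(\frac kt,\lambda\Big)\Big)^k
\]
is a Mellin kernel with bound $\e^{Ct}$. Its measures form a multiplicative convolution semigroup, which is weakly continuous at $t=0$. This defines a dilation-invariant sub-Markov Feller semigroup on $(0,\infty)\times[r]$, that is, a possibly killed MAP with exponent $\bar F$.

\medskip\noindent$\bullet$ \emph{Convergence of $\Gamma_n$.} Given $(Z,K)$ and $(S_l)$, draw independent types $\hat K_l$ with laws $\pi_{K(S_l)}$. The classes are disjoint, so $(S_l,Z(S_l),\hat K_l)_{l\geq1}$ is a Markov chain. Its increments from a type $j$ are distributed as its first term under $\eta_j$. For $s\ge0$,
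\[
\E\big[\e^{-sS_1}Z_n(S_1)^\lambda;K_n(S_1)=j\big]=qU_n(q+s,\lambda)(i,j)\longrightarrow\E\big[\e^{-sS_1}Z(S_1)^\lambda;\hat K_1=j\big].
\]
Thus $(S_1,Z_n(S_1),K_n(S_1))$ converges in distribution to $(S_1,Z(S_1),\hat K_1)$.

The transition kernels of the chains $(S_l,Z_n(S_l),K_n(S_l))_l$ then converge along every convergent sequence of starting points. If the limiting point has $z>0$, this is the convergence just proved, since the position tends to infinity. If it has $z=0$, it follows from \eqref{eq:max}. Hence these chains converge in finite-dimensional distributions.

For $g$ continuous with compact support and $k\ge1$,
\[
\E\Big[\Big(\int g\,\dd\Gamma_n\Big)^k\Big]=\frac{k!}{q^k}\,\E\Big[\e^{qS_k}\prod_{l=1}^kg\big(S_l,Z_n(S_l),K_n(S_l)\big)\Big],
\]
and the same formula holds for $\Gamma$ with $(Z(S_l),\hat K_l)$. So the moments of the uniformly bounded variables $\int g\,\dd\Gamma_n$ converge to those of $\int g\,\dd\Gamma$. This gives $\Gamma_n\to\Gamma$ in distribution \cite[Theorem 16.16]{Ka}.

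\medskip\noindent$\bullet$ \emph{Skorokhod convergence.} Let $\lambda=\lambda_0/2$ and $W=Z_n^\lambda$, and evaluate $\phi$ at the current state. The process $W-\int\phi(\lambda)W\dd t$ is a local martingale with angle bracket $\int(\phi(2\lambda)-2\phi(\lambda))W^2\dd t$. Under \eqref{eq:bdd} both coefficients are bounded. With \eqref{eq:max}, Aldous' criterion shows that $(Z_n)$ is tight. By \eqref{eq:fact}, any limit agrees with $Z$ at almost all times, hence at all times. \qed

\subsection{Preliminaries on the original time scale}

Put $\sigma_k=e_0+\dots+e_{k-1}$. For $s\in[\sigma_k/a_n,\sigma_{k+1}/a_n)$, let $\tilde J_n(s)=J_n(k)$ and $\tilde Y_n(s)=x(X_n(k),J_n(k))/x(n,i)$. Let $\zeta_n$ be the hitting time of $\partial$ by $(\hat X_n,K_n)$, and set
\[
\Theta_n(t)=\frac1{a_n}\int_0^ta_{\hat X_n(s)}\dd s .
\]
Then $(\tilde Y_n,\tilde J_n)\circ\Theta_n=(Z_n,K_n)$ and $\sigma_{A_n}/a_n=\Theta_n(\zeta_n)$.

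In Theorems \ref{th:real} and \ref{th:abs} we may replace the original objects by $(\tilde Y_n,\tilde J_n)$ and $\Theta_n(\zeta_n)$, for the following reasons.
\begin{itemize}
\item[$\circ$] We have $|x(m,j)/x(n,i)-m/n|\le o(1)(1+m/n)$, uniformly in $m$.
\item[$\circ$] For each $S$, $\sup_{k\le Sa_n}|\sigma_k-k|/a_n\to0$ in probability.
\item[$\circ$] Up to $o(1)$, the two occupation integrals of a compactly supported continuous function differ by $a_n^{-1}\sum_k(e_k-1)g_k$. Here the $g_k$ are bounded, independent of $(e_k)$, and zero for $k$ beyond $O(a_n)$. This sum has variance $O(1/a_n)$.
\item[$\circ$] The time $A_n$ is independent of $(\sigma_k)$ and $\E[\sigma_k^p]\ge c_pk^p$. So moment bounds on $\Theta_n(\zeta_n)$ pass to $A_n/a_n$.
\end{itemize}

\begin{lem}\label{lem:tail}
Assume $\Habs$. Let $\lambda\in(0,\lambda_0)$ satisfy $\chi(\lambda)<0$, and let $0<p<\lambda/\gamma$. Then $\partial$ is finite, $\sup_n\E[\Theta_n(\zeta_n)^p]<\infty$, and for all $\veps>0$,
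\[
\lim_{T\to\infty}\limsup_{n\to\infty}\pr\Big(\Theta_n(\zeta_n)-\Theta_n(T\wedge\zeta_n)+\sup_{t\ge T}Z_n(t)>\veps\Big)=0 .
\]
\end{lem}

\begin{proof}
Fix $q>C$. By \eqref{eq:fact} and $\pi H=\Id_r$, the nonzero eigenvalues of $qR(q,\lambda)$ are those of $q(q-\bar F(\lambda))^{-1}$. So its spectral radius is less than some $\theta<1$. The vector $f=\sum_k\theta^{-k}(qR)^k\one$ is positive and satisfies $qRf<\theta f$. Hence $qU_nf\le\theta f$ for $n$ larger than some $N$. In particular, no state above level $N$ is absorbing.

Let $V(n,i)=x(n,i)^\lambda f(i)$. Let $\mathcal P$ be the kernel of $(\hat X,K)$ sampled at time $S_1$ and killed on $\partial$, and let $D$ be the finite set of non-absorbing states at levels at most $N$. Then $\mathcal PV\le\theta V+b\one_D$ for some $b$. Since $\partial$ is accessible, $h=\sum_l\mathcal P^l\one_D$ is bounded. The function $W=V+bh$ is comparable to $x^\lambda$ outside $\partial$, and
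\[
\mathcal PW\le W-(1-\theta)V\le\theta_1W
\]
for some $\theta_1<1$. Therefore $\E[Z_n(S_l)^\lambda;S_l<\zeta_n]\le c\,\theta_1^l$, uniformly in $n$.

Put $\Delta_l=S_{l+1}-S_l$ and $M_l=\one_{\{S_l<\zeta_n\}}\sup_{[S_l,S_{l+1}]}Z_n$. By \eqref{eq:max}, $\E[\sup_{s\le t}Z_m(s)^\lambda]\le c\,\e^{Ct}$ for every starting point. As $q>C$, the Markov property gives
\begin{equation}\label{eq:block}
\E\big[(1+\Delta_l)^sM_l^\lambda\big]\le c_s\theta_1^l\qquad\text{for all }s\ge0 .
\end{equation}
Let $\lambda'=p\gamma/2$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $(a_m/a_n)^p\le c((m/n)^\lambda+(m/n)^{\lambda'})$ for all $m,n\ge1$. Thus $B_l=\Theta_n(S_{l+1}\wedge\zeta_n)-\Theta_n(S_l\wedge\zeta_n)$ satisfies
\[
B_l^p\le c\,\Delta_l^p\big(M_l^\lambda+M_l^{\lambda'}\big).
\]
By \eqref{eq:block} and Jensen's inequality, $\E[B_l^p]$ decays geometrically in $l$, uniformly in $n$. We conclude by summing over $l$, using Minkowski's inequality if $p\ge1$ and subadditivity if $p<1$. For the last assertion, note also that $Z_n=O(1/n)$ after $\zeta_n$, and that $\pr(S_l>T)\to0$ as $T\to\infty$ for each $l$.
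\end{proof}

\subsection{Proof of Theorem \ref{th:real}: scaling limit of the position}

By \eqref{eq:max} and Skorokhod's representation along subsequences, we may assume that a.s.\ $\Gamma_n\to\Gamma$ and $\sup_n\sup_{[0,T]}Z_n<\infty$ for all $T$. Under \eqref{eq:bdd} we may also assume that $Z_n\to Z$. Since $\gamma>0$, we have $a_m/a_n-(m/n)^\gamma\to0$ uniformly in $m\le Mn$, for each $M$ \cite[Theorem 1.5.2]{BGT}. Therefore, locally uniformly,
\begin{equation}\label{eq:clock}
\Theta_n'-Z_n^\gamma\to0\qquad\text{and}\qquad\Theta_n\to\Theta .
\end{equation}
We claim that for all $S,\delta>0$,
\begin{equation}\label{eq:rest}
\lim_{T\to\infty}\limsup_{n\to\infty}\pr\big(\tilde Y_n(s)>\delta\text{ for some }s\in[\Theta_n(T),S]\big)=0 .
\end{equation}
In case (a), the event forces $Z_n>\delta$ on $[0,T]$. For large $n$ this gives $S\geq\Theta_n(T)\ge T\delta^\gamma/2$, which is impossible for large $T$. In case (b), the interval is empty with high probability. In case (c), we use Lemmas \ref{lem:chi} and \ref{lem:tail}. The analogue of \eqref{eq:rest} for $(Y,\Theta)$ is immediate in each case.

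\medskip\noindent$\bullet$ \emph{Occupation measures.} For $g$ continuous with compact support, \eqref{eq:clock} gives
\begin{align*}
\int_0^{\Theta_n(T)}g(s,\tilde Y_n(s),\tilde J_n(s))\dd s&=\int_0^Tg(\Theta_n(t),Z_n(t),K_n(t))\,\Theta_n'(t)\dd t\\
&\longrightarrow\int_{\{t\le T\}}g(\Theta(t),z,j)z^\gamma\,\dd\Gamma=\int_0^{\Theta(T)}\sum_j\pi_{L(s)}(j)g(s,Y(s),j)\dd s .
\end{align*}
By \eqref{eq:rest}, for large $T$ the integrals over the remaining times are close in probability to $\int_{\Theta_n(T)}^\infty g(s,0)\dd s$ and $\int_{\Theta(T)}^\infty g(s,0)\dd s$ respectively. The convergence follows.

\medskip\noindent$\bullet$ \emph{Skorokhod convergence.} Let $\tau_n=T\wedge\inf\{t:Z_n(t)\le\veps\}$, and define $\tau$ likewise from $Z$. For all but countably many $\veps$, a.s.\ $\tau_n\to\tau$ and $Z_n(\cdot\wedge\tau_n)\to Z(\cdot\wedge\tau)$; see \cite[Propositions VI.2.11 and VI.2.12]{JS}. Continue $\Theta_n$ after $\tau_n$, and $\Theta$ after $\tau$, with slope $1$. As $\Theta'\ge\veps^\gamma$ before $\tau$, we obtain homeomorphisms converging locally uniformly to a homeomorphism. Hence
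\[
\tilde Y_n\big(\cdot\wedge\Theta_n(\tau_n)\big)\longrightarrow Y\big(\cdot\wedge\Theta(\tau)\big)
\]
for the Skorokhod topology. By \eqref{eq:max}, the probability that $\tau_n<T$ and $\sup_{[\tau_n,T]}Z_n>\delta$ is at most $\e^{CT}(\veps/\delta)^{\lambda_0}$, and the same holds for $Z$. With \eqref{eq:rest}, this shows that stopping changes the paths on $[0,S]$ by a uniformly small amount, with high probability, when $n\to\infty$, then $\veps\to0$, then $T\to\infty$.

\medskip\noindent$\bullet$ \emph{The converse.} Let $X$ be non-increasing. Let $\vartheta:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,\veps]$ and to $1$ on $[2\veps,1]$. Inserting the factor $\vartheta(Z_n(t))$ in the definition of $U_nf(i)$ changes it by at most $(2\veps)^\lambda\|f\|_\infty/q$. After the change of variables $s=\Theta_n(t)$, and by monotonicity, the modified quantity equals
\[
\E\int_0^\infty\exp\Big(-q\int_0^s(\tilde Y_n(u)\vee\veps)^{-\gamma}\dd u\Big)\vartheta(\tilde Y_n(s))\,\tilde Y_n(s)^{\lambda-\gamma}f(\tilde J_n(s))\,\dd s+o(1).
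\]
The exponential is at most $\e^{-qs}$, so the integral is a bounded continuous functional of the occupation measure of $(\tilde Y_n,\tilde J_n)$. Hence $U_n$ converges, and Theorem \ref{th:shape} applies. \qed

\subsection{Proof of Theorem \ref{th:abs}: scaling limit of the absorption time}

By Lemma \ref{lem:chi}(i), Lemma \ref{lem:tail} applies. As $\partial$ is finite, $\Theta_n(T)-\Theta_n(T\wedge\zeta_n)=O(T/a_n)$. So $\Theta_n(T\wedge\zeta_n)\to\Theta(T)$ by \eqref{eq:clock}. The tightness of $\Theta_n(\zeta_n)$ then gives $I<\infty$ a.s. The last assertion of Lemma \ref{lem:tail} gives $\Theta_n(\zeta_n)\to I$, jointly with the other convergences.

If $\chi(p\gamma)<0$, then by continuity $\chi(\lambda)<0$ for some $\lambda>p\gamma$. Lemma \ref{lem:tail} then bounds a moment of order larger than $p$, which proves (i). Point (ii) follows from Lemma \ref{lem:chi}(iii) and Fatou's lemma. The last sentence follows from Lemma \ref{lem:chi}(ii). \qed

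\section{Existence of the limit}

We now decide from the transition probabilities whether there is a scaling limit. For $\bm=(m(1),\dots,m(\kappa))\in\N^\kappa$, let $F_\bm(\lambda)$ be the matrix whose row $j$ is row $j$ of $F_{m(j)}(\lambda)$. Set $R_\bm(q,\lambda)=(q-F_\bm(\lambda))^{-1}$. Thus each type is frozen at its own level.

\begin{mdframed}
\textbf{Hypothesis $\Hreg$.} For every $\lambda\in(0,\lambda_0)$ and every sequence $(\bm_n)$ such that $m_n(j)\sim n$ for all $j$,
\[
R_{\bm_n}(q,\lambda)-R_n(q,\lambda)\longrightarrow0 .
\]
\end{mdframed}

The choice of $q>C$ is irrelevant, both here and for the convergence of $R_n$. Indeed, any two resolvents $R,R'$ satisfy
\[
R(q')-R'(q')=\big(\Id+(q-q')R(q')\big)\big(R(q)-R'(q)\big)\big(\Id+(q-q')R'(q')\big),
\]
and ours are uniformly bounded.

\begin{thm}\label{th:crit}
Assume $\Hup$ and $\Hreg$. The chain has a scaling limit if and only if $(q-F_n(\lambda))^{-1}$ converges for every $\lambda\in(0,\lambda_0)$. In that case
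\[
\lim_{n\to\infty}\big(q-F_n(\lambda)\big)^{-1}=H(\lambda)\big(q-\bar F(\lambda)\big)^{-1}\pi .
\]
\end{thm}

The hypotheses are easy to check in practice. Call a positive sequence $(b_n)$ \emph{slowly oscillating} if $b_{m_n}/b_n\to1$ whenever $m_n\sim n$. Regularly varying sequences are examples. Introduce the weights
\[
w_n(i,j)=F_n(\lambda)(i,j)\quad(j\in[\kappa],\ j\ne i),\qquad w_n(i,0)=q-\phi_{n,i}(\lambda).
\]

\begin{prop}\label{prop:check}
Assume $\Hup$. In each statement, the condition is required for all $\lambda\in(0,\lambda_0)$.

\emph{(i)} If every sequence $1+w_n(i,j)$ is slowly oscillating, then $\Hreg$ holds.

\emph{(ii)} If every sequence $w_n(i,j)$ either converges or is equivalent to $cn^\alpha$ for some $c,\alpha>0$ (depending on $i,j,\lambda$), then $\Hreg$ holds and the chain has a scaling limit.

\emph{(iii)} Let $[\kappa]$ be partitioned into groups $\mathcal G_1,\dots,\mathcal G_r$. Suppose that
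\[
\sum_{j\in\mathcal G_d}F_n(\lambda)(i,j)\longrightarrow B(\lambda)(i,d)\in\R\qquad\text{for all }i\text{ and }d .
\]
Suppose also that $F_n(\lambda)(i,j)/b_n^c\to Q_c(i,j)$ for distinct $i,j\in\mathcal G_c$. Here $b_n^c\to\infty$ is slowly oscillating, and $Q_c$ is a Markov generator on $\mathcal G_c$ with a unique invariant law $\pi_c$. Then $\Hreg$ and \eqref{eq:bdd} hold, and the chain has a scaling limit, with $\bar F=\pi B$ and $\eta_i=\delta_{(1,c)}$ for $i\in\mathcal G_c$.
\end{prop}

\subsection{Proof of Theorem \ref{th:crit}: a maximum principle}

Fix $q>C$, $\lambda\in(0,\lambda_0)$ and $f,u\in\R^\kappa$. By Theorem \ref{th:shape}, it is enough to prove that
\begin{equation}\label{eq:equiv}
U_nf\to u\quad\Longleftrightarrow\quad R_nf\to u .
\end{equation}
Write $U(m,j)=U_mf(j)$, which is a bounded function on $\N\times[\kappa]$. Conditioning on the first step gives $(q-\mathcal L)U=f$, where
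\[
\mathcal Lh(m,j)=a_m\bigg(\sum_{m'\ge1,\,j'}p_{m,j}(m',j')\Big(\frac{x(m',j')}{x(m,j)}\Big)^\lambda h(m',j')-h(m,j)\bigg).
\]
If $h$ depends only on the type, then $\mathcal Lh(m,j)=F_m(\lambda)h(j)$.

\medskip\noindent$\bullet$ \emph{Penalisation.} Choose $\alpha>0$ with $\lambda\pm\alpha\in(0,\lambda_0)$, and set
\[
\Phi_n(m,j)=y^\alpha+y^{-\alpha}-2\ge0,\qquad\text{where }y=x(m,j)/n .
\]
Write $k(\mu)=q-\phi_{m,j}(\mu)$, which is positive on $(0,\lambda_0)$ by $\Hup$. Then
\begin{equation}\label{eq:pen}
(q-\mathcal L)\Phi_n(m,j)=y^\alpha k(\lambda+\alpha)+y^{-\alpha}k(\lambda-\alpha)-2k(\lambda)\ge-2k(\lambda).
\end{equation}
Fix $\veps>0$. For each type $j$ separately, let
\[
v_n(j)=\max_{m\ge1}\big(U(m,j)-\veps\Phi_n(m,j)\big),
\]
and let $m_n(j)$ attain the maximum. Taking $m=n$ shows that $v_n(j)\ge U(n,j)-o(1)$. Hence $v_n$ and $\Phi_n(m_n(j),j)$ are bounded, and $m_n(j)\to\infty$.

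The function $h=v_n-U+\veps\Phi_n$ is nonnegative and vanishes at $(m_n(j),j)$. So $(q-\mathcal L)h\le0$ at this point. We use \eqref{eq:pen} and the identity $k(\lambda)=(q-F_m(\lambda))\one(j)$ to get
\begin{equation}\label{eq:sub}
\big(q-F_{\bm_n}(\lambda)\big)(v_n-2\veps\one)\le f .
\end{equation}
The position has now disappeared from the problem, except through $\bm_n$. To use $\Hreg$, we need to know for which types $m_n(j)\sim n$.

\medskip\noindent$\bullet$ \emph{Assume that $U_nf\to u$.} For every $j$,
\[
u(j)-o(1)\le v_n(j)\le u(j)+o(1)-\veps\Phi_n(m_n(j),j).
\]
So $v_n\to u$ and $m_n(j)\sim n$ for all $j$. Multiplying \eqref{eq:sub} by the nonnegative matrix $R_{\bm_n}$ and using $\Hreg$, we obtain $u-2\veps\one\le\liminf R_nf$. Letting $\veps\to0$, and arguing likewise with $-f$, gives $R_nf\to u$.

\medskip\noindent$\bullet$ \emph{Assume that $R_nf\to u$.} Let $M=\max_j\limsup_n(U(n,j)-u(j))$. Take a type $j_0$ and a subsequence along which $U(n,j_0)-u(j_0)\to M$ and $v_n$ converges to some $v$. For every $j$,
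\[
v_n(j)-u(j)\le M+o(1)-\veps\Phi_n(m_n(j),j).
\]
Hence $v-u\le M$. The set $\mathcal B=\{j:v(j)-u(j)=M\}$ contains $j_0$, and $m_n(j)\sim n$ for $j\in\mathcal B$.

Put $m_n'(j)=m_n(j)$ for $j\in\mathcal B$ and $m'_n(j)=n$ otherwise. By $\Hreg$, $u_n:=R_{\bm'_n}f$ converges to $u$. By \eqref{eq:sub}, the vector $D_n=v_n-2\veps\one-u_n$ satisfies
\[
\big(q-F_{\bm'_n}(\lambda)\big)D_n(j)\le0\qquad\text{for }j\in\mathcal B .
\]
Since $D_n\to v-u-2\veps\one$, for large $n$ the maximum of $D_n$ is attained at some $j\in\mathcal B$. The off-diagonal entries of $F_{\bm'_n}(\lambda)$ are nonnegative, so at this $j$ the left-hand side is at least $(q-\phi_{m_n(j),j}(\lambda))D_n(j)$. Therefore $\max D_n\le0$, and $M\le2\veps$.

As $M$ does not depend on $\veps$, we get $\limsup U_nf\le u$. The same argument for $-f$ completes the proof of \eqref{eq:equiv}. \qed

\subsection{Proof of Proposition \ref{prop:check}}

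The matrix $q-F_n(\lambda)$ is the Laplacian of the weights $w_n$, in the sense of Section \ref{sec:forest}. We use two facts.
\begin{itemize}
\item[$\circ$] By \eqref{eq:forest}, multiplying each weight by $1+o(1)$ multiplies each entry of the inverse by $1+o(1)$.
\item[$\circ$] Since the inverses are bounded, adding $o(1)$ to each weight changes the inverse by $o(1)$.
\end{itemize}

(i) The weights of $q-F_{\bm_n}(\lambda)$ are $(1+o(1))w_n(i,j)+o(1)$, so the two facts give $\Hreg$.

(ii) Point (i) applies. Replace by $0$ the weights that tend to $0$. Each remaining weight is equivalent to a positive constant times a power of $n$. The sums in \eqref{eq:forest} have nonnegative terms, so each entry of the inverse is zero or is also equivalent to a constant times a power of $n$. Being bounded, it converges.

(iii) The row sums of $F_n(\lambda)$ converge, which gives \eqref{eq:bdd}. Let $m_n(j)\sim n$, and let $H(i,c)=\one_{\{i\in\mathcal G_c\}}$. Write $F_{\bm_n}(\lambda)=\Lambda_n+B_n$, where $\Lambda_n$ is the block-diagonal generator that has the same off-diagonal entries as $F_{\bm_n}(\lambda)$ inside each group. Then $B_n$ is bounded and $B_nH\to B$.

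Let $u$ be a limit point of $u_n=R_{\bm_n}f$. Since $\Lambda_nu_n$ is bounded, $Q_cu=0$ on each group, so $u=H\bar u$ for some $\bar u\in\R^r$. Multiply the equation $(q-\Lambda_n-B_n)u_n=f$ by an invariant law of the $c$-th block of $\Lambda_n$. Such laws converge to $\pi_c$, so $(q-\pi B)\bar u=\pi f$. The matrix $\pi B$ has nonnegative off-diagonal entries and row sums at most $C$, so $q-\pi B$ is invertible. Thus $R_{\bm_n}\to H(q-\pi B)^{-1}\pi$, whatever the sequence $(\bm_n)$. \qed

\subsection{Neither hypothesis can be dropped}\label{sec:counter}

In both examples $\kappa=2$, and the chain stays put with the remaining probability.

\medskip\noindent\textbf{Without $\Hreg$.} Let $a_n=\sqrt n$. Let $s_n=1/2$ for even $n$ and $s_n=1/4$ for odd $n$. With probability $s_n$, the chain moves from $n$ to $n-1$ and changes type. In type $1$ it also jumps to $(0,1)$ with probability $1/(2\sqrt n)$. It is non-increasing, and
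\[
F_n(\lambda)=s_n\sqrt n\begin{pmatrix}-1&1\\1&-1\end{pmatrix}-\begin{pmatrix}1/2&0\\0&0\end{pmatrix}+o(1),\qquad
R_n(q,\lambda)\to\frac1{2(q+1/4)}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
So the frozen resolvents converge, and they predict killing at rate $1/4$.

However, the parity of $X+J$ is preserved until absorption. Started from $(n,1)$ with $n$ even, the chain always leaves type $1$ with probability $1/2$ and type $2$ with probability $1/4$. For odd $n$ these values are exchanged. Apply Proposition \ref{prop:check}(iii) to the two chains with these constant switching probabilities. We find that $A_n^{(1)}/\sqrt n$ is asymptotically exponential, with rate $1/6$ along even $n$ and rate $1/3$ along odd $n$. There is no scaling limit.

\medskip\noindent\textbf{Without $\Hup$.} Let $a_n=n$. With probability $n^{-1/2}$, the chain jumps from $(n,1)$ to $(2n,2)$, and from $(n,2)$ to $(\lceil n/2\rceil,1)$. Whenever $m_n(j)\sim n$ for both types, a direct computation gives
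\[
R_{\bm_n}(q,\lambda)\to\frac1{2q}\begin{pmatrix}1&2^\lambda\\2^{-\lambda}&1\end{pmatrix}.
\]
So $\Hreg$ holds and the frozen resolvents converge. But from $(n,1)$, the process $(Z_n,K_n)$ alternates between $(1,1)$ and $(2,2)$, at rates $\sqrt n$ and $\sqrt{2n}$. Hence $qU_n(q,\lambda)(1,1)\to2-\sqrt2\ne1/2$. Moreover $Z_n$ converges to no process, even in measure.

\section{Applications}\label{sec:app}

\subsection{The three regimes and the intermediate ones}

Here $X$ is non-increasing and $a_n=n^\gamma$. The hypotheses and theorem numbers quoted are those of \cite{HS}.

\medskip\noindent\textbf{Critical regime.} Part (i) of $(\mathsf H_{\mathrm{cr}})$ implies that $F_n(\lambda)$ converges, even if the measures $\mu^{(i,j)}$ are allowed to charge $0$. This is Proposition \ref{prop:check}(iii) with singleton groups. Part (ii) of $(\mathsf H_{\mathrm{cr}})$ implies $\Habs$. So their Theorems 3.1 and 3.2 hold with killing, and without the additional assumption of the latter.

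\medskip\noindent\textbf{Mixing and intermediate regimes.} Under $(\mathsf H_{\mathrm{mix}})$ we have $\phi_{n,i}\to-\psi_i$. Proposition \ref{prop:check}(iii) applies with one group and $b_n=n^{\gamma-\beta}$, and gives $\bar F=-\sum_i\pi(i)\psi_i$. One non-trivial $\psi_i$ is enough for the convergence of the absorption time and of all its moments. Taking several groups gives the intermediate regimes proposed after their Theorem 4.2, and each group may mix at its own speed.

\medskip\noindent\textbf{Solo regime.} If $(\mathsf H_{\mathrm{sol}})$ holds for every type, then $F_n(\lambda)$ converges to a diagonal matrix and all our results apply. After their Theorem 5.1, the authors of \cite{HS} leave open whether $(\mathsf H_{\mathrm{sol}})$ for the initial type alone implies the convergence of the absorption time. It does not.

Take $\gamma=1$. Let type $1$ go down by $1$ at each step, switching to type $2$ with probability $1/(n\log n)$ at levels $n\geq3$. Let type $2$ never switch, and go down by $1$ with probability $n^{-3}$. Then $(\mathsf H_{\mathrm{sol}})$ holds for type $1$. Since
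\[
\sum_{\sqrt n<m\le n}\frac1{m\log m}\longrightarrow\log2,
\]
the switch occurs above level $\sqrt n$ with probability tending to $1/2$. The next move then takes a time of order at least $n^{3/2}$. So $A_n^{(1)}/n$ is not tight. This also shows that $\Habs$ cannot be restricted to the initial class.

\subsection{Power-law chains and coalescents in varying environment}

Let $X$ be non-increasing. For $i\in[\kappa]$, put
\[
g_n(i,j)=G_n(\lambda)(i,j)\quad(j\in[\kappa],\ j\neq i),\qquad g_n(i,0)=1-\sum_{j\in[\kappa]}G_n(\lambda)(i,j).
\]
Assume that there are exponents $\beta_{ij}\in[0,\infty]$ such that, for every $\lambda>0$,
\begin{equation}\label{eq:power}
g_n(i,j)\sim c_{ij}(\lambda)\,n^{-\beta_{ij}}\qquad\text{with }c_{ij}(\lambda)>0 .
\end{equation}
Here $\beta_{ij}=\infty$ means that $g_n(i,j)=0$ for large $n$. Give the edge $i\to j$ the cost $\beta_{ij}$. Let $b_0$ be the least total cost of a spanning tree of $\{0,\dots,\kappa\}$ directed towards $0$. Let $b_1$ be the least total cost of a spanning forest with two roots, one of which is $0$.

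\begin{thm}\label{th:power}
Under \eqref{eq:power}, the chain has a scaling limit at the time scale $a_n=n^\gamma$ for every $\gamma>0$. If $b_1<b_0<\infty$ and $\gamma=b_0-b_1$, then $A_n/n^\gamma\to I$ in distribution and with all moments. Moreover $I>0$ a.s.\ for at least one initial type.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{prop:check}(ii). Now let $\gamma=b_0-b_1$. By \eqref{eq:forest}, the matrix
\[
R_n(0,\lambda):=(-F_n(\lambda))^{-1}=n^{-\gamma}(\Id-G_n(\lambda))^{-1}
\]
exists for large $n$ and converges to a finite nonzero matrix. Let $M$ bound its norm. The eigenvalue of $F_n(\lambda)$ with largest real part is real and nonpositive, so it is at most $-1/M$. Hence $R_n(q,\lambda)$ has spectral radius at most $(q+1/M)^{-1}$, and so does its limit. This gives $\chi(\lambda)<0$, and thus $\Habs$.

Finally, $R_n(0,\lambda)=R_n(q,\lambda)(\Id+qR_n(0,\lambda))$, so $\lim R_n(q,\lambda)\ne0$. There is therefore at least one class, and $I>0$ a.s.\ from its types.
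\end{proof}

Consider the coalescent in varying environment of \cite[Section 6.1]{HS}. Its block-counting chain has transitions $p_{n,i}(m,j)=P_n(i,j)p_n^{(i)}(m)$, where $p_n^{(i)}$ is the jump law of a $\Lambda^{(i)}$-coalescent with $\Lambda^{(i)}(\{0\})=0$. We now let each environment have its own index:
\[
\int_{[u,1]}y^{-2}\Lambda^{(i)}(\dd y)\underset{u\to0}\sim c_iu^{-\gamma_i},\qquad\gamma_i\in(0,1),\quad c_i>0 .
\]
We also let $P_n(i,j)\sim c_{ij}n^{-\beta_{ij}}$ for $j\ne i$, with arbitrary exponents. By \cite[Lemmas 8 and 9]{HM}, $n^{\gamma_i}g_n(i,0)$ has a finite positive limit. So \eqref{eq:power} holds with $\beta_{i0}=\gamma_i$. Removing an edge into $0$ from an optimal tree shows that $b_0-b_1\geq\min_i\gamma_i>0$. The number of collisions divided by $n^{b_0-b_1}$ therefore converges, with all its moments. For two environments the exponent is
\[
\min(\gamma_1+\gamma_2,\ \beta_{12}+\gamma_2,\ \beta_{21}+\gamma_1)-\min(\gamma_1,\gamma_2,\beta_{12},\beta_{21}),
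\]
which need not be any of the four given exponents.

\subsection{Random walks on a half strip}\label{sec:strip}

Our last example is non-monotone, and its drifts cancel only after averaging over the types. It is the model of Lo and Wade \cite{LW}. Suppose that the increment $\Delta$ of the position has a uniformly bounded moment of order $\lambda_0>2$. Suppose that the type transition matrix at level $n$ is $P+P'/n+o(1/n)$, where $P$ is irreducible with invariant law $\pi$. From the state $(n,i)$, assume that
\[
\E[\Delta]=d_i+d'_i/n+o(1/n),\qquad\text{with }\textstyle\sum_i\pi(i)d_i=0,
\]
and that $\E[\Delta^2]$ and $\E[\Delta;J(1)=j]$ converge.

Following \cite{LW}, choose $h\ge0$ with $(\Id-P)h=d$, and take $x(n,i)=n+h_i$ for $n\ge1$. The increment of $x$ has mean $b_i/n+o(1/n)$, where $b_i=d'_i+(P'h)_i$, and its second moment converges to some $s_i^2$. With $a_n=n^2$, Taylor's formula gives
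\[
\phi_{n,i}(\lambda)\longrightarrow\lambda b_i+\tfrac12\lambda(\lambda-1)s_i^2,\qquad0<\lambda\le\lambda_0 .
\]
So $\Hup$ holds, and Proposition \ref{prop:check}(iii) applies with one group. Put $b=\sum_i\pi(i)b_i$ and $s^2=\sum_i\pi(i)s_i^2$, and assume $s>0$. Then $\bar F(\lambda)=\lambda b+\frac12\lambda(\lambda-1)s^2$. Hence $Y$ is a Bessel process of dimension $1+2b/s^2$, run at speed $s^2$ and stopped at $0$.

If $2b\ge s^2$, then $I=\infty$ and $Y_n\to Y$ for the Skorokhod topology. If $2b<s^2$ and $\partial$ is accessible from every state, the same convergence holds jointly with $A_n/n^2\to I$. The moments of order $p<\min(\frac12-b/s^2,\lambda_0/2)$ then converge. This agrees with the threshold for finiteness of passage-time moments found in \cite{LW}.

\section{Appendix}

\subsection{Mellin kernels}\label{sec:mellin}

A family of $k\times l$ matrices $(M(\lambda))_{0<\lambda<\lambda_0}$ is a \emph{Mellin kernel with bound $b$} if there are probability measures $\mu_1,\dots,\mu_k$ on $\bS_l$ such that
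\[
M(\lambda)(i,j)=\int z^\lambda\mu_i(\dd z\times\{j\}),\qquad\int z^{\lambda_0}\dd\mu_i\le b .
\]
We use three properties.
\begin{itemize}
\item[$\circ$] The kernel determines the $\mu_i$. This is uniqueness for two-sided Laplace transforms on each branch of the star; the mass at the origin is what remains.
\item[$\circ$] A product of Mellin kernels with bounds $b$ and $b'$ is a Mellin kernel with bound $bb'$. It is obtained by multiplying the positions along a two-step chain.
\item[$\circ$] If Mellin kernels with bounds $b_n\to b$ converge pointwise, then their measures converge weakly, and the limit is a Mellin kernel with bound $b$. Indeed, the bounds give tightness and uniform integrability of $z^\lambda$.
\end{itemize}

\subsection{The matrix-forest formula}\label{sec:forest}

Let $w(i,j)\ge0$ be weights, for $i\in[\kappa]$ and $j\in\{0,\dots,\kappa\}\setminus\{i\}$. Their Laplacian is the $\kappa\times\kappa$ matrix $\mathsf L$ with $\mathsf L(i,j)=-w(i,j)$ for $j\neq i$ and $\mathsf L(i,i)=\sum_{j\ne i}w(i,j)$, the term $j=0$ included. The weight $w(\mathsf f)$ of a directed graph $\mathsf f$ is the product of the weights of its edges.

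Let $\mathcal T$ be the set of spanning trees of $\{0,\dots,\kappa\}$ directed towards $0$. Let $\mathcal F_{ij}$ be the set of spanning forests with two trees, directed towards the roots $0$ and $j$, in which $i$ belongs to the tree of $j$. The all-minors matrix-tree theorem \cite{Ch} states that $\det\mathsf L=\sum_{\mathsf t\in\mathcal T}w(\mathsf t)$ and that, when this is positive,
\begin{equation}\label{eq:forest}
\mathsf L^{-1}(i,j)=\frac{\sum_{\mathsf f\in\mathcal F_{ij}}w(\mathsf f)}{\sum_{\mathsf t\in\mathcal T}w(\mathsf t)} .
\end{equation}

\end{document}
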